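\documentclass[preprint,aps,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{Global selection of spirals, cross spirals, ribbons, and oscillating
cross spirals by three-mode interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of counterrotating Taylor-Couette flow by Pinter, L\"ucke, and
Hoffmann show four stable states in succession: travelling waves, mixed waves
with constant amplitudes, standing waves, and mixed waves with oscillating
amplitudes. We prove that this whole sequence is enforced when two oppositely
travelling waves generate a weakly damped third mode. In an open region of
parameters, and with arbitrary higher-order terms, the long-time dynamics of the
three-mode amplitude equations is determined completely. At each value of the
driving one of the four states attracts almost all solutions. The thresholds and
the oscillating state at finite modulation depth are obtained in closed form to
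leading order. The term that generates the third mode, discarded in the original
analysis, fixes the critical size of that mode at the Hopf bifurcation. Outside
the region the same equations are shown to admit a backward Hopf bifurcation and
a Lorenz attractor.
\end{abstract}

\maketitle

An oscillatory instability in a system with a mirror symmetry produces
travelling waves (TWs) and standing waves (SWs) at the same threshold. The cubic
coefficients of two amplitude equations decide which of them is stable there
\cite{GS85,CI94}. Between counterrotating cylinders the TWs are spirals (SPI)
and the SWs are ribbons (RIB); Ref.~\cite{BI26} gives a recent analysis for
narrow gaps.

Further from onset, Pinter, L\"ucke, and Hoffmann found two mixed states in
simulations of the Navier-Stokes equations. In cross spirals (CR-SPI) the two
TWs have constant but different amplitudes \cite{PLH06}. In oscillating cross
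spirals (O-CR-SPI) they dominate in turn \cite{PLH08a}. With growing driving the
stable states appeared in the order \cite{PLH08a,PLH08b}
\begin{equation}\label{seq}
\mbox{SPI}\ \to\ \mbox{CR-SPI}\ \to\ \mbox{RIB}\ \to\ \mbox{O-CR-SPI}.
\end{equation}

The two ends of this sequence have been explained separately. The CR-SPI is
described by two-mode equations with higher-order terms \cite{GR87,PLH06}. For
the O-CR-SPI, Ref.~\cite{PLH08a} added an axisymmetric mode $C$, fitted the
equations to the simulations, dropped the term by which the TWs generate $C$,
and located a Hopf bifurcation by a linear analysis. The same three modes occur
in the 2:1 steady/Hopf interaction \cite{HS91,FR95}. The closest analytical work
known to us treats its quadratic truncation \cite{RP97,FTP23}. It gives
symmetric and asymmetric stationary states and their linear stability limits,
including a Hopf bifurcation of the symmetric one, together with numerical
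examples of oscillations. Saturation there is due to the real part of the
quadratic coupling, which is absent from the model of Ref.~\cite{PLH08a}.

Here we keep the generating term and solve the nonlinear problem for a weakly
damped mode $C$ that is small compared with the TWs. We prove that
(\ref{seq}) follows from simple inequalities between the cubic coefficients.
The O-CR-SPI is unique and stable also far from its bifurcation, each of the
four states attracts almost all solutions in its interval, and no other
recurrent motion exists apart from the basic state. We are not aware of an
earlier result of this kind for these equations. The results are stated first
and derived afterwards.

{\it Control and order parameters} --
Let $A$ and $B$ be the TW amplitudes. Axial translations, azimuthal rotations,
and the axial reflection map $(A,B,C)$ to
$(e^{i\phi}A,e^{-i\phi}B,e^{2i\phi}C)$, $(e^{i\phi}A,e^{i\phi}B,C)$, and
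$(B,A,\overline C)$, respectively. Following Ref.~\cite{PLH08a}, up to the sign
of $C$, we use
\begin{equation}
S=\frac{|A|^2+|B|^2}{2},\qquad D=\frac{|A|^2-|B|^2}{2},\qquad
\Phi=\arg(\overline ABC).
\end{equation}
Every smooth vector field with these symmetries has the form
\begin{subequations}\label{abc}
\begin{align}
\dot A&=[\mu+i\omega-(b+ib'')S+(g+ig'')D+c_1|C|^2]A
 +(\kappa_1+i\kappa)BC+\dots,\\
\dot B&=[\mu+i\omega-(b+ib'')S-(g+ig'')D+c_1|C|^2]B
 +(\kappa_1+i\kappa)A\overline C+\dots,\\
\dot C&=[-\gamma-hS+ih''D+c_2|C|^2]C+\kappa_0A\overline B+\dots
\end{align}
\end{subequations}
All coefficients except $c_1$ are real, and the dots are terms of order four and
higher. The model of Ref.~\cite{PLH08a} belongs to the case $\kappa_1=0$.

The control parameter is the growth rate $\mu$. We treat
$(\mu,\gamma,\kappa_0,\kappa_1)$ as small parameters on which everything else
depends smoothly. Below, $b,g,h,g'',h''$ denote values at the origin of
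parameter space and $\kappa$ the value at $\mu=0$. At the origin we assume
\begin{equation}\label{hyp}
0<g<b,\qquad 0\le h<2g,\qquad \kappa\neq0 .
\end{equation}
The first condition says that the SPI bifurcates forwards and is stable at
onset. The second limits the extra damping of $C$ by the TWs. Further, let
$\gamma>0$ and $\kappa_0\ne0$. By $C\to-C$ and complex conjugation we can make
$\kappa$ and $\kappa_0$ positive. The region studied is
\begin{equation}\label{eta}
\eta=\max\left\{\frac{\gamma}{\kappa_0},\ \frac{\kappa_0^2}{\gamma},\
\frac{|\kappa_1|\kappa_0}{\gamma}\right\}\ll1 .
\end{equation}
The three ratios express that $C$ is weakly damped, that $|C|^2\ll S$ in the
resulting states, and that the coupling is nearly imaginary. The sign $\simeq$
will mean equality up to a factor $1+O(\eta)$. Convergence, periodicity, and
stability are understood modulo translations and rotations.

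{\it Bifurcation sequence} --
The main result is the following. Assume (\ref{hyp}) and fix any
$M>b/(2g-h)$. For all sufficiently small $\eta$ there are thresholds
\begin{equation}\label{thr}
\mu_1\simeq(b-g)S_0,\qquad \mu_2\simeq bS_0,\qquad \mu_H\simeq bS_H,
\end{equation}
where
\begin{equation}
S_0=\frac{g\gamma^3}{2\kappa^2\kappa_0^2},\qquad S_H=\frac{\gamma}{2g-h},
\end{equation}
such that these statements hold for every $0<\mu\le M\gamma$.

(i) Every solution of (\ref{abc}) that starts with $S\le M\gamma$ and
$|C|\le M\kappa_0$ converges to zero or to one of the four states in
(\ref{seq}).

(ii) Apart from a set of initial values of measure zero, the limit is
\begin{equation}\label{table}
\begin{array}{ll}
\mbox{SPI}&\mbox{for }0<\mu\le\mu_1,\\
\mbox{CR-SPI}&\mbox{for }\mu_1<\mu<\mu_2,\\
\mbox{RIB}&\mbox{for }\mu_2\le\mu\le\mu_H,\\
\mbox{O-CR-SPI}\quad&\mbox{for }\mu_H<\mu\le M\gamma .
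\end{array}
\end{equation}

(iii) The state listed in (\ref{table}) is asymptotically stable and unique up
to symmetry. The bifurcation at $\mu_H$ is a forward Hopf bifurcation.

For the cubic equations with constant coefficients and $\kappa_1=c_1=c_2=0$, it
suffices that $g\gamma/(\kappa\kappa_0)$ is small, and (i) and (ii) then cover
all initial values in $\mathbb C^3$. Since $\mu_2/\mu_H=O(\eta^2)$, the CR-SPI
occupies a thin interval close to onset, as it does in the simulations
\cite{PLH08b}.

{\it Dynamics of the oscillating state} --
On the whole interval $\mu_H<\mu\le M\gamma$ the O-CR-SPI has
\begin{subequations}\label{ocs}
\begin{gather}
S\simeq\frac{4\mu-\gamma}{4b-2g+h},\qquad
\cos^2\widetilde\Phi\simeq\frac{\gamma+hS}{2gS},\qquad
|C|\simeq\frac{\kappa_0}{2g\cos\widetilde\Phi},\qquad
\tau\simeq\frac{\pi}{\kappa|C|},\\
\frac DS=\sin\widetilde\Phi\,\cos\frac{2\pi t}{\tau}+O(\eta),\qquad
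\tan\Phi=\tan\widetilde\Phi\,\sin\frac{2\pi t}{\tau}+O(\eta).
\end{gather}
\end{subequations}
Here $\tau$ is the modulation period and $\widetilde\Phi$ the amplitude of
$\Phi$. The symmetry in time is exact: after $\tau/2$ the signs of $D$ and
$\Phi$ are reversed, while $S$ and $|C|$ repeat.

These formulas reproduce several features reported in Ref.~\cite{PLH08a}. The
difference $D$ stays harmonic at large modulation depth, although $\Phi$ and
$|A|,|B|=\sqrt{S\pm D}$ do not. The quantities $S$ and $|C|$ are almost
constant. The period decreases with $\mu$. The squared amplitude of $D$ is, to
leading order, $\widetilde D^2=(1-h/2g)S(S-S_H)$, a linear plus a quadratic term
in $\mu-\mu_H$. To the same order one has relations that contain no
coefficients,
\begin{equation}\label{free}
\frac{\tau}{\tau_H}=\frac{|C|_H}{|C|}=\cos\widetilde\Phi
=\sqrt{1-\widetilde D^2/S^2},
\end{equation}
where the index $H$ marks values at $\mu_H$.

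{\it Reduced amplitude equations} --
We now prove (i)--(iii) and (\ref{ocs}). Time is measured in units of
$1/\gamma$. The letters $c$ and $K$ denote positive constants independent of
$\eta$ and $\mu$. Put
\begin{equation}
m=\frac{2\mu}{\gamma},\quad \epsilon=\frac{g\gamma}{\kappa\kappa_0},\quad
\nu=\frac m\epsilon,\quad \beta=\frac bg,\quad \theta=\frac h{2g},\quad
\delta=\frac{2g''-h''}{2g},
\end{equation}
so that $\epsilon=O(\eta)$, $\beta>1$, and $0\le\theta<1$. The variables are
\begin{equation}
s=\frac{gS}{\mu},\quad z=\frac DS,\quad w=\frac{A\overline B}{S},\quad
\chi=\frac{g\gamma C}{\kappa_0\mu},\quad p+iq=\overline w\chi,\quad
u=ms,\quad v=m|\chi| .
\end{equation}
Note that $|w|^2+z^2=1$. We remove the term $ih''DC$ by rotating $w$ and $\chi$
through a common time-dependent angle. Then (\ref{abc}) gives
\begin{subequations}\label{red}
\begin{align}
\dot s&=ms(1-\beta s+sz^2)+mR_s,\\
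\dot z&=-\nu q+msz|w|^2+mR_z,\\
\dot w&=-i\nu z\chi+msz(i\delta-z)w+mR_w,\\
\dot\chi&=-(1+\theta ms)\chi+sw+mR_\chi .
\end{align}
\end{subequations}
The remainder $R$ commutes with common rotations of $w$ and $\chi$ and with the
reflection $(z,w,\chi)\to(-z,\overline w,\overline\chi)$.

On compact sets with $s>0$ one has $R=O(\eta)$, together with any fixed number
of derivatives in the variables and in $m$. To see this, note that
$\kappa_0\le\eta^2$ and $\gamma\le\eta^3$. Each monomial in (\ref{abc}) is one
of the displayed linear or quadratic ones times a product of the invariants
\[
S,D=O(m\gamma),\qquad |C|^2=O(m^2\kappa_0^2),\qquad
\overline ABC,\ A\overline B\,\overline C=O(m^2\gamma\kappa_0).
\]
The omitted parts of the square brackets are therefore $\gamma\,O(m\eta)$. The
omitted part of the coefficient of $BC$ is $\kappa_1+O(m\gamma)$, and it is
multiplied by $|C|/\gamma=O(m\kappa_0/\gamma)$. The coefficient of
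$A\overline B$ is $\kappa_0[1+O(m\gamma/\kappa_0)]$. A Taylor remainder of high
order is smaller still.

For bounded $u$ and $v$ the same count gives
\[
\dot u=u[m-\beta u+uz^2+O(\eta)(u+v)],\qquad \dot v\le u-v+O(\eta)(u+v).
\]
Thus the flow points into each rectangle $u\le u_1$, $v\le2u_1$ with
$u_1\ge2m/(\beta-1)$, up to any fixed size. In the smallest one $\dot u\ge mu/4$
when $u\le m/2\beta$. Solutions with $S=0$ decay, and all others enter and stay
in
\begin{equation}
{\cal B}:\qquad \frac1{2\beta}\le s\le\frac2{\beta-1},\qquad
|\chi|\le\frac4{\beta-1}.
\end{equation}
From here on only $R=O(\eta)$ and $\epsilon=O(\eta)$ are used. In the cubic case
mentioned after (iii) one has $R=0$ and no limit on $u_1$, so that the proof
covers it as well.

Symmetry makes the sets $T=\{w=\chi=0\}$ and $\Sigma=\{z=q=0\}$ invariant. On
$T$ there remains a scalar equation, whose only fixed point in ${\cal B}$ is a
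sink, the SPI. On $\Sigma$ we may take $w=1$ and $\chi$ real. The resulting
planar field has one fixed point in ${\cal B}$, a sink, and negative divergence
after division by $s$. This is the RIB, and it attracts all of
$\Sigma\cap{\cal B}$. Hence a solution that approaches $T$ or $\Sigma$ converges
to the SPI or to the RIB, respectively. We shall also use that the solutions
converging to a linearly unstable fixed point form a set of measure zero, by the
center-stable manifold theorem.

We treat in turn the ranges $m\le\epsilon^2/m_0$,
$\epsilon^2/m_0\le m\le m_0$, and $m_0\le m\le2M$. The constant
$m_0<1/(\beta+1)$ is chosen in the second range and does not depend on $\eta$.

{\it Stability transfer} --
Let $\ell=m/\epsilon^2\le1/m_0$. Then $\nu=\ell\epsilon$ is small and
$\nu^2=\ell m$. For $m=\nu=0$ the manifold $\chi=sw$ consists of fixed points
and attracts at unit rate. By Fenichel's theorem \cite{F79} it persists as a
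symmetric invariant manifold, smooth in $m$ and $\nu$, and each solution in
${\cal B}$ is asymptotic to a solution on it. Inserting it in (\ref{red}) yields
\[
\chi=sw+i\nu s^2zw+O(m+\nu^2),\qquad q=\nu s^2z(1-z^2)+O(m+\nu^2).
\]
On this manifold $\dot s$ and $\dot z$ depend only on $s$ and $z$. The first is
even in $z$, and the second is odd and vanishes at $z=\pm1$. A smooth even
function of $z$ is a smooth function of $Z=z^2$ \cite{W43}. With a prime for
$d/d(mt)$ we obtain
\begin{equation}\label{planar}
\begin{aligned}
s'&=sU, & U&=1-\beta s+sZ+O(\eta),\\
Z'&=2sZ(1-Z)W,\qquad & W&=1-\ell s+O(\eta),
\end{aligned}
\end{equation}
with errors that are small in $C^1$ as functions of $(s,Z,\ell)$.

The curve $U=0$ is a graph over $0\le Z\le1$, and on it $W$ equals
$\widehat W=1-\ell/(\beta-Z)+O(\eta)$. This is positive for
$\ell\le(\beta-1)/2$ and strictly decreasing in $Z$ and $\ell$ otherwise. It
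vanishes at $Z=1$ for a single $\ell_1\simeq\beta-1$ and at $Z=0$ for a single
$\ell_2\simeq\beta$. These values are $\mu_1$ and $\mu_2$ of (\ref{thr}).

A fixed point with $0<Z<1$ exists precisely for $\ell_1<\ell<\ell_2$ and is
unique. This CR-SPI has $S\simeq S_0$. It is a sink, since the trace of the
linearization is negative and the determinant
$2s^2Z(1-Z)\,\partial_sU\,\partial_Z\widehat W$ is positive. The SPI at $Z=1$ is
asymptotically stable for $\ell\le\ell_1$ and the RIB at $Z=0$ for
$\ell\ge\ell_2$. At equality this follows from the sign of $\widehat W$, because
the center manifold is tangent to $U=0$. In the remaining cases they are saddles
whose stable manifolds are the lines $Z=1$ and $Z=0$.

No closed loop of orbits can pass through such a saddle, because orbits on these
lines leave ${\cal B}$ in backward time. Periodic orbits are excluded by Dulac's
criterion: after division by $sZ(1-Z)$ the divergence of (\ref{planar}) is
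\[
\frac{\partial_sU}{Z(1-Z)}+2\partial_ZW\le-4(\beta-1)+O(\eta)<0 .
\]
The Poincar\'e-Bendixson theorem now gives (i)--(iii) in this range.

{\it Stable ribbons} --
The second range is $m\le m_0\min(1,\nu^2)$, where $\nu$ may be small or large.
Along a solution in ${\cal B}$ define $a(t)$ by
\[
\dot a=\tilde s-(1+\theta ms)a,\qquad
\tilde s=s+m\,{\rm Re}(\overline wR_\chi),
\]
with $a(0)$ in a fixed compact interval of positive numbers. Then $a$ and
$k=\tilde s/a$ stay between positive constants. Let
\[
\xi=\chi/a-w,\qquad \hat q=q/a={\rm Im}(\overline w\xi),\qquad
r^2=|\xi|^2+z^2|w|^2 .
\]
The distance from $T\cup\Sigma$ is $O(r)$. By symmetry, $R_z$, $R_w$, and
$R_\chi-w\,{\rm Re}(\overline wR_\chi)$ vanish on $T\cup\Sigma$. Therefore
\[
\frac d{dt}\frac\chi a=-k\xi+O(mr),\qquad
\dot w=-i\nu z\chi+O(mr),\qquad \dot z=-\nu q+O(mr).
\]
Since $z\dot z=-{\rm Re}(\overline w\dot w)$, the error in $z\dot z$ is
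$\min(|z|,|w|)\,O(mr)=O(mr^2)$. Since ${\rm Re}(i\overline\xi\chi)=q$, the terms
with $\nu$ cancel in
\begin{equation}\label{e1}
\frac d{dt}\,\frac{|\xi|^2+z^2}2=-k|\xi|^2+O(mr^2).
\end{equation}
Damping of $z|w|$ is supplied by
\begin{align}
\frac d{dt}(z\hat q)&=\nu a\,(z^2|w+\xi|^2-\hat q^2)-kz\hat q+O(mr^2)\nonumber\\
&\ge\frac{\nu a}4z^2|w|^2-\Big(2\nu a+\frac{k^2}{\nu a}\Big)|\xi|^2-Kmr^2 .
\label{e2}
\end{align}
For a small constant $\alpha>0$, Eqs.~(\ref{e1}) and (\ref{e2}) show that
\begin{equation}
{\cal L}=\frac{|\xi|^2+z^2}2-\frac{\alpha\nu}{1+\nu^2}\,z\hat q
\quad\mbox{obeys}\quad
\dot{\cal L}\le-[c\min(1,\nu^2)-Km]\,r^2 .
\end{equation}
We fix $m_0<c/2K$. Then $r^2$ is integrable and has a bounded derivative, so
$r\to0$ and the solution converges to the SPI or the RIB. The RIB is stable,
because near it we can take $a(0)=|\chi(0)|$ and ${\cal L}$ is comparable to
$|\xi|^2+z^2$.

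The linearization of $(w,\chi)$ at the SPI $z=1$ has the eigenvalues
\begin{equation}\label{spi}
\tfrac12\Big[-1+O(m)\pm\sqrt{1-4i\nu s+O(m+m\eta\nu)}\,\Big].
\end{equation}
One has ${\rm Re}\sqrt{1-4i\nu s}-1\ge c\min(\nu^2,\sqrt\nu)$, and in the
present range the errors contribute $O(m)(1+\sqrt\nu)$. After decreasing $m_0$
if necessary, the SPI is linearly unstable. This proves (i)--(iii) here. The SPI
is also unstable for $m_0\le m\le2M$, where $\nu\ge m_0/\epsilon$ and the square
root dominates.

{\it Fast exchange between the waves} --
Now let $m_0\le m\le2M$, so that $1/\nu=O(\eta)$. The mode $C$ makes the two TWs
exchange energy rapidly, which permits averaging unless $|\chi|$ is small. We
first show that solutions which do not tend to the SPI leave that region for
good.

Put $n=|w|^2$, $N=|\chi|^2$, and $\Gamma=1+ms(\theta+z^2)$. Then $p^2+q^2=nN$
and
\begin{subequations}\label{pq}
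\begin{align}
\dot p&=-\Gamma p+m\delta szq+sn+O(\eta)(n+N),\\
\dot q&=-\Gamma q-m\delta szp+\nu zN+O(\eta)(n+N).
\end{align}
\end{subequations}
It follows that $\dot p\ge n/4\beta-KN$ and
$\frac d{dt}(zq/\nu)\ge N-2nN-O(\eta)(n+N)$. Hence there is a constant $N_0>0$
such that
\begin{equation}
\frac d{dt}\Big[p+(K+2)\frac{zq}\nu\Big]\ge\frac n{8\beta}+N
\qquad\mbox{while }N\le N_0 .
\end{equation}
If $N\le N_0$ for all late times, then $n+N$ is integrable and the solution
converges to the SPI. Otherwise $N>N_0$ at arbitrarily late times. Moreover
$\dot n=2\nu zq+O(1)$, so $E=p-\epsilon\delta sn/2$ satisfies
$\dot E\ge-\Gamma E-O(\eta)$. As $\Gamma\ge1$, eventually $p\ge-O(\eta)$.

For $\chi\ne0$ write $p+iq=|\chi|(x+iy)$, so that $x^2+y^2+z^2=1$ and
$\Phi=\arg(x+iy)$. Apart from $R$, Eqs.~(\ref{red}) read
\begin{subequations}\label{sph}
\begin{align}
\dot u&=u(m-\beta u+uz^2), &
\dot z&=-vy/\epsilon+uz(1-z^2),\\
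\dot v&=ux-(1+\theta u)v, &
\dot y&=vz/\epsilon-u(yz^2+\delta xz+xy/v),
\end{align}
\end{subequations}
and $\dot x=u(y^2/v-xz^2+\delta yz)$. We have shown that every solution not
tending to the SPI comes within $O(\eta)$ of
${\cal K}={\cal B}\cap\{x\ge0,\ v\ge v_0\}$, for any constant
$0<v_0\le m_0\sqrt{N_0}$.

Introduce the slow variables $X=(P,v,Q)$ and the fast angle $\psi$ by
\begin{equation}
P=\frac u2(1+x),\qquad Q=\frac u2(1-x),\qquad z+iy=\sqrt{1-x^2}\,e^{i\psi}.
\end{equation}
Here $P$ and $Q$ are the intensities of two SWs, one aligned with the pattern of
$C$ and one displaced by a quarter wavelength. The picture of alternating TWs as
a beat of two SWs is familiar from Hopf bifurcations with externally broken
translation symmetry \cite{DK91,LK96}. In our case the waves themselves produce
the field that breaks it.

The equations take the form
\begin{equation}\label{std}
\dot P=F_1,\qquad \dot v=F_2,\qquad \dot Q=QF_3,\qquad
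\dot\psi=v/\epsilon+F_4 .
\end{equation}
The reflection acts as $(y,z)\to(-y,-z)$. Hence the $F_i$ have period $\pi$ in
$\psi$, and they are even in $\sqrt{1-x^2}$ and thus smooth in $Q$ up to $Q=0$
\cite{W43}. They and their derivatives are bounded, uniformly in $\eta$, on
compact subsets of $\{P>0,\ v>0,\ Q\ge0\}$. Averaging over $\psi$ replaces $y^2$
and $z^2$ by $(1-x^2)/2$ and $yz$ by zero. The mean of $F=(F_1,F_2,F_3)$ is
therefore $\langle F\rangle=F^0+O(\eta)$, where $F^0$ defines the system
\begin{subequations}\label{av}
\begin{align}
\dot P&=P\,[m-\beta u+Q(1+1/v)],\\
\dot v&=P-Q-(1+\theta u)v,\\
\dot Q&=Q\,[m-\beta u+P(1-1/v)],\qquad u=P+Q .
\end{align}
\end{subequations}

In (\ref{av}) one has $\dot x=\frac u2(1-x^2)(1/v-x)$. Thus in ${\cal B}$ there
is a constant $x_0>0$ with $\dot x\ge c$ for $0\le x\le x_0$. While $x\ge0$, $v$
decays at most exponentially. Once $x\ge x_0$, we have $\dot v\ge c$ for
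$v\le2v_0$, if $v_0$ is chosen small. So the flow of (\ref{av}) carries
${\cal K}$ into $\{x\ge x_0,\ v\ge2v_0\}$ in a fixed time. By the averaging
theorem \cite{SVM07}, solutions of (\ref{std}) follow those of (\ref{av}) within
$O(\eta)$ over a fixed time. They are therefore back in ${\cal K}$ after each
such interval, and remain forever in a compact subset of $\{P>0,\ v>0\}$ that is
independent of $\eta$.

{\it Lyapunov function} --
Let $m_c=\beta/(1-\theta)$. We single out the following fixed point $X_*$ of
(\ref{av}):
\begin{subequations}\label{fix}
\begin{align}
m\le m_c:&\quad u_*=\frac m\beta, && v_*=\frac{u_*}{1+\theta u_*}\le1,
 && x_*=1,\label{fixa}\\
m\ge m_c:&\quad u_*=\frac{2m-1}{2\beta-1+\theta},
 && v_*^2=\frac{u_*}{1+\theta u_*}\ge1, && x_*=\frac1{v_*}.\label{fixb}
\end{align}
\end{subequations}
With $\rho=v/v_*$, $\sigma=u/u_*$, and $\lambda=\frac12u_*\min(1,v_*)$ define
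\begin{equation}
V=P-P_*\ln P+Q-Q_*\ln Q+\lambda(\rho-\ln\rho).
\end{equation}
Functions of this type go back to Volterra and are standard in population
dynamics \cite{G77}. Write $\Delta$ for deviations from $X_*$ and
$J=u(x-x_*)(1/v-1/v_*)$. Using $PQ_*-QP_*=\frac12uu_*(x-x_*)$ and
$u_*x_*=(1+\theta u_*)v_*$, one finds along (\ref{av})
\begin{align}
\frac d{dt}(P-P_*\ln P+Q-Q_*\ln Q)
&=-(\beta-\tfrac12)(\Delta u)^2-\tfrac12(\Delta P-\Delta Q)^2\nonumber\\
&\quad+\tfrac12u_*J+QF_3^0(X_*),\\
\frac d{dt}(\rho-\ln\rho)
&=-J+(\sqrt\sigma-1)^2-\frac{(\rho-\sqrt\sigma)^2+\theta u(\rho-1)^2}{\rho}.
\end{align}
In case (\ref{fixb}) the terms with $J$ cancel in $\dot V$, and $F_3^0(X_*)=0$.
In case (\ref{fixa}) we have $J=-2Q(1/v-1/v_*)$ and $F^0_3(X_*)=u_*(1-1/v_*)$,
so these terms add up to $-u_*(1-v_*)Q/v\le0$. In both cases
$\lambda\le u_*^2/2$, whence $\lambda(\sqrt\sigma-1)^2\le(\Delta u)^2/2$.
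Altogether
\begin{equation}\label{vdot}
\dot V\le-(\beta-1)(\Delta u)^2-\tfrac12(\Delta P-\Delta Q)^2
-\lambda\frac{(\rho-\sqrt\sigma)^2}{\rho}\le-c\,|X-X_*|^2,
\end{equation}
where the last inequality holds on compact sets.

To transfer this to (\ref{std}), fix $\bar m\in[m_0,2M]$, form $X_*$ and $V$
with $\bar m$, and let $m$ be close to $\bar m$. For $Q>0$ we have
$\dot V=\Lambda\cdot F$, where
\[
\Lambda=\big(1-P_*/P,\ \lambda(1/v_*-1/v),\ Q-Q_*\big)
\]
is smooth up to $Q=0$. Let $V_1$ be the periodic solution with zero mean of
$v\,\partial_\psi V_1=\Lambda\cdot(F-\langle F\rangle)$. It is bounded in $C^1$,
and
\begin{equation}
\frac d{dt}(V-\epsilon V_1)\le-c\,|X-X_*|^2+O(\eta+|m-\bar m|).
\end{equation}
Now $V$ has its only minimum at $X_*$ and is continuous there. Given a small
ball ${\cal U}$ around $X_*$, every confined solution with $Q>0$ therefore
enters ${\cal U}$ and eventually stays in it, provided that
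$\eta+|m-\bar m|$ is small. Solutions with $Q=0$ lie on $\Sigma$.

{\it Hopf bifurcation} --
It remains to find the exact dynamics in ${\cal U}$, uniformly across the
threshold. The return map of (\ref{std}) from $\psi=0$ to $\psi=\pi$ is
\begin{equation}
\Pi(X)=\big(P+\epsilon f_1,\ v+\epsilon f_2,\ Qe^{\epsilon f_3}\big),\qquad
f=\pi F^0/v+O(\eta).
\end{equation}
The estimate holds in $C^1$ with respect to $(X,m)$, and we extend $f$ with the
same estimate to slightly negative $Q$. If $\bar m<m_c$, then $f_3\le-c$ in
${\cal U}$. So $Q$ decays exponentially, and the RIB is a sink that attracts all
these solutions.

If $\bar m\ge m_c$, then $F^0(X_*)=0$. Expanding (\ref{vdot}) to second order
shows that ${\rm diag}(d_i)\,\partial_XF^0(X_*)$ has a negative definite
symmetric part, where $(d_1,d_2,d_3)=(1/P_*,\lambda/v_*^2,1)$. For small
${\cal U}$ it follows that
\begin{equation}\label{mono}
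\sum_id_i(X_i-X_i')\,[f_i(X)-f_i(X')]\le-c\,|X-X'|^2,\qquad X,X'\in{\cal U}.
\end{equation}
By the implicit function theorem and (\ref{mono}), $f$ has exactly one zero
$X^0(m)$ in ${\cal U}$. It is $O(\eta)$-close in $C^1$ to the branch
(\ref{fixb}), continued to $m<m_c$. Its component $Q^0$ thus passes through zero
with positive slope at a single value $m_H\simeq m_c$, which defines $\mu_H$. At
the RIB one has $Q=f_1=f_2=0$, and (\ref{mono}) applied to the RIB and $X^0$
shows that $f_3$ has there the sign of $Q^0$.

Let $X'=(P',v',Q')$ be the RIB for $m\le m_H$ and $X^0$ for $m>m_H$, and put
\[
L=\tfrac12d_1(P-P')^2+\tfrac12d_2(v-v')^2+Q-Q'\ln Q .
\]
Either $f_3(X')=0$, or $Q'=0$ and $f_3(X')<0$. In both cases replacing $f_3(X)$
by $f_3(X)-f_3(X')$ in $\Pi$ does not decrease $L\circ\Pi$. Taylor expansion and
(\ref{mono}) then give
\begin{equation}
L(\Pi X)-L(X)\le-(c\epsilon-K\epsilon^2)\,|X-X'|^2 .
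\end{equation}
Hence $X'$ is asymptotically stable and attracts every orbit with $Q>0$ that
stays in ${\cal U}$.

For $m>m_H$ the fixed point $X^0$ is the O-CR-SPI. It grows out of the RIB with
$Q^0$ of order $m-m_H$, so the bifurcation is forward. A half turn of $\psi$ is
the reflection, which gives the exact symmetry in time. Equation (\ref{fixb})
and $\dot\psi\simeq v_*/\epsilon$ become (\ref{ocs}) in the original units. The
exceptional solutions lie on $\Sigma$ or converge to the unstable SPI, and have
measure zero. Finitely many neighborhoods of values $\bar m$ cover $[m_0,2M]$.
This completes the proof of (i)--(iii) and (\ref{ocs}).

The role of the generating term can be read off from (\ref{sph}). In the
original units, the trace of the linearized $(z,y)$ equations at the RIB is
\begin{equation}\label{trace}
2gS-\kappa_0S/|C| .
\end{equation}
For the cubic equations with $\kappa_1=0$ this is exact, without assumption
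(\ref{eta}). The Hopf bifurcation thus occurs at $|C|=\kappa_0/2g$, which makes
precise the idea of a critical size of $C$ put forward in Ref.~\cite{PLH08a}.
The threshold condition used there corresponds to the first term of
(\ref{trace}) alone, with $g$ replaced by a function of the amplitudes. The
second term, however, equals the net damping rate of $C$ in the RIB. For a
damped mode it does not become small with $\kappa_0$.

{\it Backward bifurcation and chaos} --
The inequalities (\ref{hyp}) do not suffice without a smallness condition. Take
the cubic equations with $\kappa_1=c_2=h=0$, $\beta=3/2$, and $\epsilon=1/2$.
They are given by (\ref{sph}) with an extra term $\hat c\,uv^2$ in $\dot u$,
where $\hat c=\kappa_0^2\,{\rm Re}\,c_1/(2g^2\gamma)$. There is a RIB $u=v=u_0$
at $m=\frac32u_0-\hat cu_0^2$. Its $(z,y)$ block has trace $u_0-1$ and
determinant $2(2-\delta)u_0^2-u_0$. Its $(u,v)$ block has negative trace and
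determinant $u_0(\frac32-2\hat cu_0)$. These three expressions vanish at
$(u_0,\delta,\hat c)=(1,\frac32,\frac34)$ and vary independently nearby.

At this point the $(u,v)$ block has the right null vector $(1,1)$ and the left
null vector $(\frac25,\frac35)$. Use $z$, $\dot z$, and the corresponding
eigencoordinate $\zeta$ on the attracting three-dimensional center manifold. To
first order $y=(z-\dot z)/2$ and $u=v=1+\zeta$, and the determinant of the
$(z,y)$ block equals $\zeta$. The forcing of $\zeta$ is
$\frac25z^2-\frac3{10}(y^2+z^2)$. Therefore
\begin{equation}
\ddot z=e_1z-e_2\dot z-\zeta z+\dots,\qquad
\dot\zeta=-e_3\zeta+z^2/40+\dots
\end{equation}
with independent small parameters $e_i$. The dots contain $\zeta\dot z$ in the
first equation and $\zeta^2$, $z\dot z$, $\dot z^2$ in the second, as well as
cubic terms and $O(e_i)$ changes of the quadratic coefficients.

We apply the scaling known for a triple zero eigenvalue with reflection symmetry
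\cite{SST93}. Set $e_1=\pm t_1^{-2}$, $e_2=\lambda_1/t_1$, $e_3=\lambda_2/t_1$,
$z=\sqrt{40}\,t_1^{-3/2}Y_1$, and $\zeta=t_1^{-2}Y_2$, and measure time in units
of $t_1$. As $t_1\to\infty$ all omitted terms vanish with their derivatives,
leaving
\begin{equation}\label{sm}
\ddot Y_1=\pm Y_1-\lambda_1\dot Y_1-Y_1Y_2,\qquad
\dot Y_2=-\lambda_2Y_2+Y_1^2 .
\end{equation}

With the lower sign and $\lambda_2>0$ there is a Hopf bifurcation at
$\lambda_1=0$. For $Y_1=Ye^{it}+{\rm c.c.}$, the response of $Y_2$ at
frequencies zero and two gives the normal form
\[
\dot Y=-\frac{\lambda_1}2Y+\frac i2
\Big(\frac2{\lambda_2}+\frac1{\lambda_2+2i}\Big)|Y|^2Y .
\]
The cubic coefficient has real part $1/(\lambda_2^2+4)>0$. So for large $t_1$
the O-CR-SPI bifurcates backwards, a behavior that was also found in simulations
at a larger wavelength \cite{PLH08b}.

With the upper sign, (\ref{sm}) is the Shimizu-Morioka system. Capi\'nski,
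Turaev, and Zgliczy\'nski proved that it has a Lorenz attractor for an open set
of positive $(\lambda_1,\lambda_2)$, and such attractors persist under small
smooth perturbations \cite{CTZ18}. Consequently (\ref{abc}) has a Lorenz
attractor, modulo translations and rotations, for an open set of coefficients.
It is transitive and contains both mirror-image separatrices of the RIB, so the
dominant direction of travel reverses chaotically.

{\it Field equations} --
Statements (i)--(iii) allow arbitrary higher-order terms, and their proof uses
only finitely many derivatives. They therefore hold on the center manifold
\cite{CI94,HI11} of any field equation with the above symmetries and critical
modes whose coefficients obey (\ref{hyp}) and (\ref{eta}). If all other modes
are damped, the states (\ref{table}) are stable solutions of the field equation.

An explicit example is a complex field $\Psi$ coupled to a real field $\Theta$
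on a ring of length $2\pi$,
\begin{subequations}\label{pde}
\begin{align}
\partial_t\Psi&=[\mu-(1+\nabla^2)^2]\Psi+i\Theta\Psi-|\Psi|^2\Psi,\\
\partial_t\Theta&=-[\gamma+(4+\nabla^2)^2]\Theta+\kappa_0|\Psi|^2 .
\end{align}
\end{subequations}
Here $A$ and $B$ are the Fourier coefficients of $\Psi$ at wave numbers $\pm1$,
$C$ is that of $\Theta$ at wave number 2, and all other modes are damped. The
phase of $\Psi$ plays the role of the azimuthal angle. The quadratic terms give
$\kappa=1$ and $\kappa_1=0$. At $\kappa_0=0$ the second equation is linear, so
$h=0$. The cubic term contributes $-(|A|^2+2|B|^2)A=(D-3S)A$, so $b=3$ and
$g=1$. For $\kappa_0^2\ll\gamma\ll\kappa_0$, Eqs.~(\ref{pde}) therefore pass
through the sequence (\ref{seq}) of stable states, with
$\mu_1\simeq\gamma^3/\kappa_0^2$, $\mu_2\simeq\frac32\mu_1$, and
$\mu_H\simeq\frac32\gamma$.

{\it Conclusion} --
One weakly damped mode, generated by two oppositely travelling waves, accounts
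for all three transitions in (\ref{seq}). It first transfers stability from the
spirals to the ribbons. When it reaches the size $\kappa_0/2g$, a second SW
grows, and the beat of the two SWs is the O-CR-SPI. Under conditions (\ref{hyp})
and (\ref{eta}) there is no hysteresis and no competing attractor in the range
considered. Without (\ref{eta}), a backward bifurcation and chaos can occur.

We have not computed the coefficients for the Taylor-Couette system and do not
claim that (\ref{hyp}) and (\ref{eta}) hold at the parameters of
Ref.~\cite{PLH08a}. The agreement with those simulations is so far qualitative.
Relations (\ref{free}) offer a quantitative test that needs no fitting.

\end{document}
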